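# Counting Types and the Probabilistic Contextual Preorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli, Dal Lago and Pistone proved that an intersection type system with counting quantifiers determines, at two ground types, the probabilities that a probabilistic λ-term reaches a head normal form and a normal form. We strengthen both halves of this result to inequational full abstraction. For each observation we give a finitary counting type system that computes the same probability and also characterizes the contextual preorder. Their system lacks the second property. As a consequence, the order of probabilistic coherence spaces is fully abstract for the untyped probabilistic λ-calculus. We also prove that both contextual preorders are undecidable on finite partial normal forms.

## 1. Introduction

For a program $t$ of the probabilistic event λ-calculus [10], let $\mathrm{hn}(t)$ and $\mathrm{nf}(t)$ be the probabilities that $t$ reaches a head normal form and a normal form. The Probabilistic Completeness theorem of Antonelli, Dal Lago and Pistone [1, §6.2] states that, for closed $t$,

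$$\mathrm{hn}(t)=\sup\{q:\ \vdash t:\top\rightarrowtail \mathbf C^q\mathsf{hn}\},\qquad \mathrm{nf}(t)=\sup\{q:\ \vdash t:\top\rightarrowtail \mathbf C^q\mathsf n\}.\tag{1}$$

This gives an operational meaning to two ground types. We ask for an exact match between *all* types and behaviour in *all* contexts. For $O\in\{\mathrm{hn},\mathrm{nf}\}$, define the contextual preorder

$$t\preceq_O u\iff O(C[t])\le O(C[u])\ \text{ for every context } C \text{ without free names}.$$

A model or type system is *inequationally fully abstract* if its order on programs is $\preceq_O$. It is *equationally* fully abstract if it captures the associated equivalence.

### Previous results

- Characterizations of termination probability similar to (1) appear in [4, 9, 13]. The later systems of Heijltjes–Majury [15] and Dal Lago–Heijltjes [11] give termination guarantees with simple types.
- For $\mathrm{hn}$, equational full abstraction is known for probabilistic Nakajima trees (Leventis [18]), games and weighted relations (Clairambault–Paquet [7]), probabilistic coherence spaces (Leventis–Pagani [19]), and applicative bisimilarity (Curzi–Pagani [8]).
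- The closest results on the preorder are negative. Applicative similarity is strictly finer than $\preceq_{\mathrm{hn}}$ [8]. For probabilistic PCF, the order of probabilistic coherence spaces is not fully abstract [14].
- For deterministic terms, fully abstract relational models are known for both observations [5, 20].

To my knowledge, no model or type system was known to characterize $\preceq_{\mathrm{hn}}$, and for $\mathrm{nf}$ even equational full abstraction was not known.

### New results

Section 3 defines a finitary type system for each $O\in\{\mathrm{hn},\mathrm{nf}\}$. The *weight* of a program at an environment $\Gamma$ and a type $\sigma$ is

$$\|t\|(\Gamma,\sigma)=\sup\{q:\ \Gamma\vdash t:\top\rightarrowtail\mathbf C^q\sigma\}.$$

**Theorem 1.** *Let $O\in\{\mathrm{hn},\mathrm{nf}\}$.*

**(A)** *Every closed program satisfies $O(t)=\sup\{q:\ \vdash t:\top\rightarrowtail\mathbf C^q\mathsf{ok}\}$.*

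**(B)** *For programs $t,u$ with free variables among $\vec y$, the following are equivalent:*

1. *$t\preceq_O u$.*
2. *$O((\lambda\vec y.t)\vec A)\le O((\lambda\vec y.u)\vec A)$ for every list $\vec A$ of closed deterministic λ-terms.*
3. *$f(t)\le f(u)$ for every test $f$ of level $0$ (Section 4).*
4. *$\|t\|(\Gamma,\sigma)\le\|u\|(\Gamma,\sigma)$ for all $\Gamma,\sigma$.*

Part (A) is the guarantee (1), and part (B) is the improvement. The type system has to change, because the implication $1\Rightarrow4$ fails for the system of [1] (Proposition 11). Like (1), the theorem concerns the calculus without the additional call-by-value operator of [1].

The ordinary probabilistic λ-calculus is a fragment of our calculus, and the contexts in condition 2 belong to it. So Theorem 1 holds there too. For $O=\mathrm{hn}$, the weights are the coefficients of the denotation in the probabilistic coherence space $\mathcal D^\infty$ of [13]. That model is therefore inequationally fully abstract, which strengthens [7, 19].

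Call a program *finite* if it is generated by $t::=\Omega\mid t\oplus t\mid\lambda\vec x.\,y\,t_1\cdots t_m$.

**Theorem 2.** *For both observations, $\preceq_O$ restricted to finite programs is $\Pi^0_1$-complete.*

Thus no inequationally fully abstract type system has a decidable comparison of typings, even on finite programs.

**Borrowed ideas.** The type system presents a weighted relational semantics [13, 16], and its ground type for $\mathrm{nf}$ comes from [20]. Lemma 5 uses step counting in the style of de Carvalho [6]. Tests that copy a process go back to Larsen and Skou [17], and were related to Taylor coefficients in [12]. Section 5 uses Böhm's tuplers [2, §10.3], as does Leventis's separation theorem [18].

## 2. The calculus

Terms are
$$t::=x\mid\lambda x.t\mid tu\mid t\oplus_a^i u\mid\nu a.t,$$
where $a$ is a *name*, $i\in\mathbb N$, and $\nu$ binds names. Terms are taken up to renaming of bound variables and names.

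A *program* is a term without free names; it may have free variables. A term is *pure* if it contains neither $\oplus$ nor $\nu$. We write $I=\lambda x.x$, $\Omega=(\lambda x.xx)(\lambda x.xx)$, and $t\oplus u=\nu a.(t\oplus_a^0u)$ with $a$ fresh.

Let $\mu$ be the uniform measure on $2^{\mathbb N}$. For $\xi\in2^{\mathbb N}$, the term $t[\xi/a]$ resolves every free choice $\oplus_a^i$, to the left if $\xi(i)=1$ and to the right otherwise.

A program is either a *head normal form* (hnf) $\lambda\vec x.\,y\,u_1\cdots u_m$, or it makes exactly one of the following steps:

$$\lambda\vec x.(\lambda y.t)u\,\vec v\ \to\ \lambda\vec x.\,t[u/y]\,\vec v,\qquad\quad \lambda\vec x.(\nu a.t)\,\vec v\ \to\ \lambda\vec x.\,t[\xi/a]\,\vec v\quad(\xi\sim\mu).$$

Let $H_t(h)$ be the probability that this Markov chain, started at $t$, stops at the hnf $h$. Put $\mathrm{hn}(t)=\sum_hH_t(h)$ and $\mathrm{nf}=\sup_c\mathrm{nf}_c$, where

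$$\mathrm{nf}_0=0,\qquad \mathrm{nf}_{c+1}(t)=\sum_{h=\lambda\vec x.yu_1\cdots u_m}H_t(h)\prod_{i\le m}\mathrm{nf}_c(u_i).$$

The Appendix checks that these are the quantities of [1], which are defined there by rewriting.

**Lemma 3.** *For a substitution $\theta$ of programs and a list $\vec A$ of programs,*
$$H_{(t\theta)\vec A}=\sum_hH_t(h)\,H_{(h\theta)\vec A}.$$

*Proof.* Each step of $t$ induces a step of $t\theta$ with the same probabilities. This proves the case of empty $\vec A$.

The chains from $t$ and $tA$ move together until $t$ becomes an hnf or an abstraction $\lambda x.t'$. In the latter case, the first part gives
$$H_{(\lambda x.t')A}=H_{t'[A/x]}=\sum_hH_{t'}(h)H_{h[A/x]}=\sum_hH_{\lambda x.t'}(\lambda x.h)H_{(\lambda x.h)A}.$$
Hence $H_{tA}=\sum_hH_t(h)H_{hA}$. Composing these identities gives the claim. ∎

## 3. The type system

Fix a *mode* $O\in\{\mathrm{hn},\mathrm{nf}\}$. There is one ground type $o$. Let $E$ be the empty multiset $[\,]$ in mode $\mathrm{hn}$, and the singleton $[o]$ in mode $\mathrm{nf}$.

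*Types* are generated from $o$ by forming pairs $(M,\sigma)\ne(E,o)$, where $M$ is a finite multiset of types and $\sigma$ is a type. We write $M\Rightarrow\sigma$ for this pair, and set
$$E\Rightarrow o\ :=\ o.$$
Every type then has a unique decomposition $M\Rightarrow\sigma$. For each $\sigma$ there is a least $k_\sigma$ such that $\sigma=M_1\Rightarrow\cdots\Rightarrow M_k\Rightarrow o$ for all $k\ge k_\sigma$. The $M_i$ are determined by $\sigma$, and $M_i=E$ for $i>k_\sigma$.

An *environment* assigns a finite multiset of types to each variable, almost always the empty one. Environments are added pointwise.

As in [1], a judgment has the form $\Gamma\vdash t:b\rightarrowtail\mathbf C^q\sigma$, where $b$ is a Boolean formula in the bits $a_i$ of names $a$. Here $q$ is a nonnegative rational. It is a weighted count and is not required to be at most $1$. All families of premises below are finite, and may be empty.

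$$\frac{}{x:[\sigma]\vdash x:b\rightarrowtail\mathbf C^1\sigma}\qquad\quad \frac{}{\Gamma\vdash t:b\rightarrowtail\mathbf C^0\sigma}\qquad\quad \frac{\{\Gamma\vdash t:b_i\rightarrowtail\mathbf C^q\sigma\}_i\quad b\models\bigvee_ib_i}{\Gamma\vdash t:b\rightarrowtail\mathbf C^q\sigma}\ (\vee)$$

$$\frac{\Gamma\vdash t:c\rightarrowtail\mathbf C^q\sigma\qquad\Gamma\vdash u:d\rightarrowtail\mathbf C^q\sigma\qquad b\models(a_i\wedge c)\vee(\neg a_i\wedge d)}{\Gamma\vdash t\oplus_a^iu:b\rightarrowtail\mathbf C^q\sigma}\ (\oplus)$$

$$\frac{\Gamma+x:M\vdash t:b\rightarrowtail\mathbf C^q\sigma\qquad\Gamma(x)=[\,]}{\Gamma\vdash\lambda x.t:b\rightarrowtail\mathbf C^q(M\Rightarrow\sigma)}\ (\lambda)\qquad\quad \frac{\{\Gamma\vdash t:b\wedge d_i\rightarrowtail\mathbf C^{q_i}\sigma\}_i}{\Gamma\vdash\nu a.t:b\rightarrowtail\mathbf C^{\sum_iq_i\mu(d_i)}\sigma}\ (\mu_\Sigma)$$

In $(\mu_\Sigma)$, the name $a$ does not occur in $b$, and the $d_i$ are pairwise incompatible formulas in the bits of $a$.

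Fix a computable total order on types. A *scheme* for $\Gamma$ is a tuple $(\Gamma_0;(\Gamma_1,\tau_1),\dots,(\Gamma_n,\tau_n))$ with $n\ge0$, $\sum_i\Gamma_i=\Gamma$ and $\tau_1\le\dots\le\tau_n$. The application rule takes a finite set of schemes. For each scheme $\alpha$ in this set it has the premises
$$\Gamma_0\vdash t:b\rightarrowtail\mathbf C^{q_{\alpha,0}}([\tau_1,\dots,\tau_n]\Rightarrow\sigma),\qquad \Gamma_i\vdash u:b\rightarrowtail\mathbf C^{q_{\alpha,i}}\tau_i\quad(1\le i\le n).$$
Its conclusion is $\Gamma\vdash tu:b\rightarrowtail\mathbf C^q\sigma$, where $q=\sum_\alpha\prod_{i\ge0}q_{\alpha,i}$.

The last rule uses polarities. The type $o$ is both *positive* and *negative*. For other types:

- $M\Rightarrow\sigma$ is positive iff $\sigma$ is positive and all members of $M$ are negative.
- $M\Rightarrow\sigma$ is negative iff $\sigma$ is negative and $M$ is *admissible*. Admissible means $M=[\,]$ in mode $\mathrm{hn}$, and $M=[\pi]$ with $\pi$ positive in mode $\mathrm{nf}$.

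These equivalences also hold for $E\Rightarrow o$. By induction, $o$ is the only type of both polarities. For distinct positive types $\sigma_i$ we have the rule
$$\frac{\{\vdash t:\top\rightarrowtail\mathbf C^{q_i}\sigma_i\}_i}{\vdash t:\top\rightarrowtail\mathbf C^{\sum_iq_i}\mathsf{ok}}.$$
The symbol $\mathsf{ok}$ is not a type, so this rule can only end a derivation.

### Weights as coefficients

We use formal power series in commuting indeterminates $X_{x,\tau}$, with coefficients in $[0,\infty]$ and $0\cdot\infty=0$. Monomials are identified with environments.

A *family* $A=(A_\sigma)_\sigma$ consists of one series for each type. Write $A(\Gamma,\sigma)$ for the coefficient of $\Gamma$ in $A_\sigma$, and order families coefficientwise. Put $A^M=\prod_{\tau\in M}A_\tau$, with multiplicities, and write $A^M(\Gamma)$ for its coefficients. Define

$$(AB)_\sigma=\sum_MA_{M\Rightarrow\sigma}B^M,\qquad (\lambda x.A)(\Gamma,M\Rightarrow\sigma)=\begin{cases}A(\Gamma+x:M,\sigma)&\text{if }\Gamma(x)=[\,],\\0&\text{otherwise.}\end{cases}$$

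Given an assignment $\omega$ of bit sequences to names, interpret terms as families. Put $[\![x]\!]_\sigma=X_{x,\sigma}$. Application and abstraction are the operations above. A choice $\oplus_a^i$ selects the branch indicated by $\omega(a)(i)$, and $\nu a$ averages over $\omega(a)$. For a program, $[\![t]\!]$ does not depend on $\omega$.

All these operations are monotone, and $AB$ and $\lambda x.A$ are linear in $A$. Write $A[B/x]$ for the result of the substitution $X_{x,\tau}\mapsto B_\tau$, which preserves sums and finite products. The definitions give

$$(\lambda x.A)B=A[B/x],\qquad\quad \lambda x.(A[\![x]\!])=A\ \text{ if $A$ does not involve $x$.}\tag{2}$$

Induction on $t$ gives $[\![t[u/x]]\!]=[\![t]\!]\big[[\![u]\!]/x\big]$. The interpretation is therefore invariant under β and η.

**Lemma 4.** *For every program, $\|t\|=[\![t]\!]$.*

*Proof.* Induction on derivations shows that $\Gamma\vdash t:b\rightarrowtail\mathbf C^q\sigma$ implies $q\le[\![t]\!](\Gamma,\sigma)$ under every $\omega\models b$. For application, note that the schemes for $\Gamma$ index exactly the summands of $(AB)(\Gamma,\sigma)$.

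Conversely, let $b$ be a consistent conjunction of literals fixing all free bits read by $t$, and let $\omega\models b$. We show by induction on $t$ that $[\![t]\!](\Gamma,\sigma)$ is the supremum of the $q$ derivable under $b$. Variables and abstractions are immediate. For an application, take finite subsums. For a choice, type the selected branch under $b$, and the other under $\bot$ by the empty instance of $(\vee)$. For $\nu a.t$, let the $d_i$ enumerate the valuations of the finitely many bits of $a$ read by $t$.

For a program we may take $b=\top$. ∎

Define approximants by $\mathcal A_0(t)=0$ and
$$\mathcal A_{c+1}(t)=\sum_{h=\lambda\vec x.yu_1\cdots u_m}H_t(h)\ \lambda\vec x.\,[\![y]\!]\,\mathcal A_c(u_1)\cdots\mathcal A_c(u_m).$$

In mode $\mathrm{hn}$, the first equality of the next lemma is due to [19], and Proposition 6 is due to [13]. We prove both modes together.

**Lemma 5.** *For every program, $[\![t]\!]=\sum_hH_t(h)[\![h]\!]=\sup_c\mathcal A_c(t)$.*

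*Proof.* Add an indeterminate $z$. Define $Z(t)$ like $[\![t]\!]$, but with an extra factor $z$ in the clauses for application and $\nu$. The substitution property still holds. By linearity, if $t$ is not an hnf, then $Z(t)$ is $z$ times the expectation of $Z$ after one step.

Iterate this identity. After $k$ steps, the contribution of runs that have not stopped is divisible by $z^k$. Comparing coefficients gives
$$Z(t)=\sum_{j,h}z^jH_t^j(h)Z(h),$$
where $H^j_t(h)$ is the probability of stopping at $h$ after exactly $j$ steps. Setting $z=1$ proves the first equality. Induction on $c$ then gives $\mathcal A_c(t)\le[\![t]\!]$.

Let $Z_{<c}(t)$ be the sum of the coefficients of $z^0,\dots,z^{c-1}$ in $Z(t)$. For $h=\lambda\vec x.yu_1\cdots u_m$ we have $Z(h)=z^m\,\lambda\vec x.[\![y]\!]Z(u_1)\cdots Z(u_m)$. Hence
$$Z_{<c+1}(h)\le\lambda\vec x.[\![y]\!]Z_{<c}(u_1)\cdots Z_{<c}(u_m).$$
By induction, $Z_{<c}(t)\le\mathcal A_c(t)$. Since $\sup_cZ_{<c}(t)=[\![t]\!]$, the second equality follows. ∎

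Let $\kappa(A)$ be the sum of $A(\Gamma,\sigma)$ over all positive $\sigma$ and all $\Gamma$ containing only negative types.

**Proposition 6.** *For every program, $O(t)=\kappa([\![t]\!])$.*

*Proof.* The map $\kappa$ is linear and preserves increasing suprema. By the definition of positivity, $\kappa(\lambda x.A)=\kappa(A)$. Moreover,
$$([\![y]\!]A_1\cdots A_m)_\sigma=\sum_{N_1,\dots,N_m}X_{y,\,N_1\Rightarrow\cdots\Rightarrow N_m\Rightarrow\sigma}\prod_iA_i^{N_i}.$$
A summand contributes to $\kappa$ only if every $N_i$ is admissible and $\sigma$ has both polarities, so that $\sigma=o$. Thus $\kappa([\![y]\!]A_1\cdots A_m)$ equals $1$ in mode $\mathrm{hn}$, and $\prod_i\kappa(A_i)$ in mode $\mathrm{nf}$.

It follows that, for $c\ge1$, $\kappa(\mathcal A_c(t))$ equals $\mathrm{hn}(t)$ or $\mathrm{nf}_c(t)$, respectively. The approximants increase with $c$, so Lemma 5 finishes the proof. ∎

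For closed $t$ only the empty environment contributes. Lemma 4 and Proposition 6 therefore prove Theorem 1(A).

## 4. Weights are limits of sums of tests

Reserve variables $x^j_i$ for $j\ge0$ and $i\ge1$, none of them free in the programs being compared. Let $\mathcal V_j$ consist of all variables except the $x_i^{j'}$ with $j'\ge j$. Let $\mathcal P_j$ be the set of programs with free variables in $\mathcal V_j$. When working at *level* $j$, we write $x_i$ for $x_i^j$.

An hnf in $\mathcal P_j$ has a unique presentation $h=\lambda x_1\dots x_n.\,y\,u_1\cdots u_m$, and then $u_i\in\mathcal P_{j+1}$. Its *signature* is $(y,d)$, where $d=m-n$. Its η-expanded arguments are
$$h_i=u_i\quad(i\le m),\qquad h_i=x_{i-d}\quad(i>m).$$
For $k\ge n$, the term $hx_1\cdots x_k$ head-reduces to $yh_1\cdots h_{k+d}$.

Let $y\in\mathcal V_{j+1}$ and $d\in\mathbb Z$. Let $f_i:\mathcal P_{j+1}\to[0,1]$ satisfy $f_i(x_{i-d})=1$ for all large $i$. The associated *node function* on $\mathcal P_j$ is
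$$\langle y,d;f_1,f_2,\dots\rangle(t)=\sum_{h\text{ of signature }(y,d)}H_t(h)\prod_{i\ge1}f_i(h_i).$$
For each $h$, almost all factors equal $1$.

Next we define default tests $e_x$. In mode $\mathrm{hn}$, put $e_x=1$.

In mode $\mathrm{nf}$, say that $h$ *conforms to* $x$ if $h=\lambda z_1\dots z_n.\,x\,u_1\cdots u_n$, with $n\ge0$ and $x$ not among the $z_i$. Let $f=(f_x)_x$ be a collection of functions from programs to $[0,1]$, invariant under permutations of variables. Put
$$(\Phi f)_x(t)=\sum_{h\text{ conforming to }x}H_t(h)\prod_{i\le n}f_{z_i}(u_i),\qquad e=\sup_c\Phi^c(0).$$
So $e_x(t)$ is the probability that $t$ normalizes to a finite η-expansion of $x$. We have $e=\Phi e$ and $e_x(x)=1$. If $f_z(z)=1$ for all $z$ and $x\in\mathcal V_j$, then on $\mathcal P_j$

$$(\Phi f)_x=\langle x,0;f_{x_1},f_{x_2},\dots\rangle.\tag{3}$$

The **tests** of level $j$ are the functions $\mathcal P_j\to[0,1]$ generated inductively as follows:

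- The constant $1$, and $e_x$ for $x\in\mathcal V_j$, are tests.
- A product of two tests is a test.
- $\langle y,d;f_1,f_2,\dots\rangle$ is a test if all $f_i$ are tests of level $j+1$ and $f_i=e_{x_{i-d}}$ for all large $i$.

Every test has a finite description.

**Proposition 7.** *For each $j,\Gamma,\sigma$, the function $t\mapsto[\![t]\!](\Gamma,\sigma)$ on $\mathcal P_j$ is a pointwise limit of finite sums of tests.*

*Proof.* All inductions below are simultaneous over the levels. We consider only environments supported in $\mathcal V_j$, since the other coefficients vanish.

**Splittings.** Let $k\ge k_\sigma$, write $\sigma=M_1\Rightarrow\cdots\Rightarrow M_k\Rightarrow o$, and suppose $k+d\ge0$. A *$k$-splitting* of $(\Gamma,\sigma)$ with signature $(y,d)$ is a sequence $(\Delta_i,N_i)_{1\le i\le k+d}$ such that
$$y:[N_1\Rightarrow\cdots\Rightarrow N_{k+d}\Rightarrow o]+\sum_i\Delta_i\ =\ \Gamma+\sum_{i\le k}x_i:M_i.$$
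For fixed $k$ and $d$ there are finitely many splittings, even when $y$ varies. Appending $(x_{k+1}:E,\,E)$ maps $k$-splittings injectively to $(k+1)$-splittings with the same signature. We call this *extension*.

Let $h=\lambda x_1\dots x_n.yu_1\cdots u_m$ and $k\ge\max(n,k_\sigma)$. For $i\le m$, let $A_i$ be a family involving only free variables of $u_i$. For $i>m$, let $A_i=[\![h_i]\!]$. Applying the η-law in (2) $k-n$ times and expanding gives

$$(\lambda x_1\dots x_n.[\![y]\!]A_1\cdots A_m)(\Gamma,\sigma)=\sum_{k\text{-splittings}}\ \prod_{i\le k+d}A_i^{N_i}(\Delta_i).\tag{4}$$

Here and below, the splittings summed over have the signature $(y,d)$ of $h$.

**The approximating sums.** Define families $G_k(t)$ by $G_0=0$, by $G_{k+1}(t)(\Gamma,\sigma)=0$ if $k<k_\sigma$, and otherwise by
$$G_{k+1}(t)(\Gamma,\sigma)=\sum_{h:\ |d|\le k}H_t(h)\sum_{k\text{-splittings}}\ \prod_{i\le k+d}G_k(h_i)^{N_i}(\Delta_i)\prod_{i>k+d}e_{x_{i-d}}(h_i).$$
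The families $G_k(h_i)$ are taken at level $j+1$.

A coefficient $A^N(\Delta)$ is a finite sum of finite products of coefficients of $A$. By induction and distributivity, $t\mapsto G_k(t)(\Gamma,\sigma)$ is therefore a finite sum of tests. It remains to show that $G_k(t)\to[\![t]\!]$.

We need two inequalities:

$$e_x(t)\le[\![t]\!]^E(x:E),\qquad\quad G_k(x)^E(x:E)\ge1\quad(k\ge1).\tag{5}$$

In mode $\mathrm{hn}$, all quantities in (5) equal $1$. In mode $\mathrm{nf}$, use the splitting of $(x:[o],o)$ with signature $(x,0)$ and entries $(x_i:[o],[o])$. With (4) and Lemma 5, it gives the first inequality by induction on the approximants $\Phi^c(0)$. With the definition of $G_k$, it gives the second by induction on $k$. The base case $G_1$ uses the empty splitting.

**Upper bound.** We show $G_k(t)\le[\![t]\!]$ by induction on $k$. Fix an hnf $h$ in the sum defining $G_{k+1}$, and choose $K\ge\max(k,n)$. The factors with $i>K+d$ equal $1$.

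By the induction hypothesis and (5), the product attached to a $k$-splitting is at most the product attached to its extension to a $K$-splitting in (4), with $A_i=[\![h_i]\!]$. Extension is injective, so $h$ contributes at most $H_t(h)[\![h]\!](\Gamma,\sigma)$. Sum over $h$ and apply Lemma 5.

**Lower bound.** Let $G=\liminf_kG_k$, coefficientwise. For each $h$ choose any $K=K(h)\ge\max(n,k_\sigma)$.

For large $k$, extend the $K$-splittings to $k$-splittings. The added arguments $h_i$ are the variables $x_{i-d}$. By (5) the added factors are at least $1$, and the factors $e_{x_{i-d}}(h_i)$ equal $1$. Fatou's lemma gives

$$G(t)(\Gamma,\sigma)\ge\sum_hH_t(h)\sum_{K(h)\text{-splittings}}\ \prod_{i\le K(h)+d}G(h_i)^{N_i}(\Delta_i).\tag{6}$$

Apply (6) to $t=x$ and $\Gamma=x:[\sigma]$, with $K=k_\sigma$ and the splitting $(x_i:M_i,M_i)_{i\le k_\sigma}$. The members of these $M_i$ are proper constituents of $\sigma$. Induction on $\sigma$ thus gives $G(x)(x:[\sigma],\sigma)\ge1$. Hence $G(x)\ge[\![x]\!]$ for every variable $x$.

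Now (4) and (6) give $G(t)\ge\mathcal A_c(t)$ by induction on $c$. By Lemma 5, $G(t)\ge[\![t]\!]$. ∎

## 5. Tests are computed by pure contexts

A program can produce hnfs of unbounded arity, whereas a Böhm-out context handles only bounded arities. We therefore compute tests up to a small error, on finitely many programs at a time.

In mode $\mathrm{hn}$, put $L(A)=H_A(I)$ and $A\mathbin{\&}B=AB$. In mode $\mathrm{nf}$, put $L=\mathrm{nf}$ and $A\mathbin{\&}B=\lambda c.cAB$ with $c$ fresh. In both modes $L\le O$. By Lemma 3,

$$F((t\theta)\vec A)=\sum_hH_t(h)\,F((h\theta)\vec A)\qquad\text{for }F\in\{L,O\}.\tag{7}$$

Let $0\le r^-\le r^+\le1$. A closed program $A$ *$\delta$-computes* $(r^-,r^+)$ if
$$L(A)\ge r^--\delta\qquad\text{and}\qquad O(A)\le r^++\delta.$$
**In mode $\mathrm{hn}$ we only allow pairs with equal components**, here and in the definition of definability below.

If $A$ and $B$ $\delta$-compute two pairs, then $A\mathbin{\&}B$ $4\delta$-computes their componentwise product. In mode $\mathrm{nf}$ this follows from $\mathrm{nf}(A\mathbin{\&}B)=\mathrm{nf}(A)\,\mathrm{nf}(B)$. In mode $\mathrm{hn}$, (7) gives $L(AB)\ge L(A)L(B)$ and
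$$\mathrm{hn}(AB)\le L(A)\,\mathrm{hn}(B)+\big(\mathrm{hn}(A)-L(A)\big)\le\mathrm{hn}(A)\,\mathrm{hn}(B)+2\delta.$$
An empty $\&$-product is understood to be $I$, which $0$-computes $(1,1)$.

The *tupler* of arity $p$ is $U_p=\lambda w_1\dots w_p\,c.\,c\,w_1\cdots w_p$. An *$s$-coding* of level $j$ is a substitution $\theta$ with finite domain in $\mathcal V_j$ such that $y\theta=U_{p(y)}$, where the $p(y)$ are distinct positive multiples of $s$.

A pair $(f,g)$ of functions $\mathcal P_j\to[0,1]$ with $f\le g$ is **definable** if, for every finite $S\subset\mathcal P_j$ and every $\varepsilon>0$, there is $s_0$ with the following property:

> For every $s\ge s_0$ and every $s$-coding $\theta$ of level $j$ whose domain contains the free variables of $S$, there is a closed pure term $T$ such that $T(t\theta)$ $\varepsilon$-computes $(f(t),g(t))$ for all $t\in S$.

The pair $(1,1)$ is definable by $\lambda w.I$. Definable pairs are closed under products, using $\lambda w.\big((T_1w)\mathbin{\&}(T_2w)\big)$.

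**Lemma 8.** *Let $(f_i,g_i)_{i\ge1}$ be definable at level $j+1$, with $f_i(x_{i-d})=1$ for all large $i$. Then*
$$\big(\langle y,d;f_1,f_2,\dots\rangle,\ \langle y,d;g_1,g_2,\dots\rangle\big)$$
*is definable at level $j$, by terms $T=\lambda w.w\vec B$ with $\vec B$ closed and pure.*

*Proof.* Fix $S$ and $\varepsilon$. Choose a finite set $\mathcal H$ of hnfs, with free variables among those of $S$, such that $\sum_{h\notin\mathcal H}H_t(h)\le\varepsilon$ for every $t\in S$. Choose $k$ so large that:

- every member of $\mathcal H$ has at most $k$ leading abstractions;
- $l:=k+d\ge0$;
- $f_i(x_{i-d})=1$ for all $i>l$.

Put $\delta=4^{-l}\varepsilon$. For $i\le l$, let $S_i=\{h_i:h\in\mathcal H\text{ has signature }(y,d)\}$. Choose $s_0$ larger than $l$ and than $k+d'$ for every signature $(y',d')$ occurring in $\mathcal H$. Take it also large enough for the definability of each $(f_i,g_i)$, $i\le l$, on $S_i$ with error $\delta$.

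Let $s\ge s_0$ and $\theta$ be given. Extend $\theta$ to an $s$-coding $\theta'$ of level $j+1$ that is defined on $y,x_1,\dots,x_k$. Let $T_1,\dots,T_l$ be the terms supplied by definability for $\theta'$. Let $p^*$ be the largest arity used by $\theta'$, and put
$$r=p(y)-l+1,\qquad W=\lambda w_1\dots w_l\,v_1\dots v_{p^*}.\ (T_1w_1)\mathbin{\&}\cdots\mathbin{\&}(T_lw_l).$$
Let $F_1,\dots,F_{p^*+1}$ all be $\Omega$, except that $F_r=W$. Define
$$T=\lambda w.\,w\,(x_1\theta')\cdots(x_k\theta')\,F_1\cdots F_{p^*+1}.$$

Take $h\in\mathcal H$ with signature $(y',d')$. Put $l'=k+d'$ and $r'=p(y')-l'+1$. Since $0\le l'<s\le p(y')$, we have $1\le r'\le p^*+1$. Deterministic head steps give
$$\begin{aligned}T(h\theta)&\to^*U_{p(y')}\,(h_1\theta')\cdots(h_{l'}\theta')\,F_1\cdots F_{p^*+1}\\&\to^*F_{r'}\,(h_1\theta')\cdots(h_{l'}\theta')\,F_1\cdots F_{r'-1}F_{r'+1}\cdots F_{p^*+1}.\end{aligned}$$

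We have $r'=r$ iff $p(y')-p(y)=l'-l$. The left side is a multiple of $s$, while $|l'-l|<s$. Hence $r'=r$ iff $(y',d')=(y,d)$.

If the signatures differ, $\Omega$ is in head position and $L=O=0$. If they agree, $W$ discards the $p^*$ remaining terms $F_i$, leaving
$$(T_1(h_1\theta'))\mathbin{\&}\cdots\mathbin{\&}(T_l(h_l\theta')).$$
This $\varepsilon$-computes $\big(\prod_{i\le l}f_i(h_i),\prod_{i\le l}g_i(h_i)\big)$. For $i>l$ we have $h_i=x_{i-d}$, so the omitted factors equal $1$.

Now sum over $h$ using (7). The hnfs outside $\mathcal H$ add an error of at most $\varepsilon$. So $T(t\theta)$ $2\varepsilon$-computes the required pair, which suffices because $\varepsilon$ was arbitrary. ∎

It remains to treat $e_x$ in mode $\mathrm{nf}$. Inspecting finitely many levels cannot separate all finite η-expansions from the infinite ones. We inspect a large number of levels and let the observation $\mathrm{nf}$ examine what remains.

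**Lemma 9.** *In mode $\mathrm{nf}$, the pair $(e_x,e_x)$ is definable at level $j$ for every $x\in\mathcal V_j$.*

*Proof.* Let $b_x(t)$ be the $H_t$-mass of the hnfs that do not conform to $x$. Put $\Psi f=b+\Phi f$ and $\rho=\sup_c\Psi^c(0)$. Then $e\le\rho\le1$ and $\rho=\Psi\rho$.

*Step 1. If $\theta$ substitutes closed pure terms for finitely many variables other than $x$, then*
$$e_x(t)\le\mathrm{nf}(t\theta)\le\rho_x(t).$$

By Lemma 3, $\mathrm{nf}_{c+1}(t\theta)=\sum_hH_t(h)\,\mathrm{nf}_{c+1}(h\theta)$. For a conforming $h=\lambda\vec z.x\vec u$, choose $\vec z$ outside the domain of $\theta$. Then $\mathrm{nf}_{c+1}(h\theta)=\prod_i\mathrm{nf}_c(u_i\theta)$. For any other $h$, the value lies in $[0,1]$. Induction on $c$ gives
$$\Phi^c(0)_x(t)\le\mathrm{nf}_c(t\theta)\le\Psi^c(0)_x(t).$$
Take suprema.

*Step 2. The pair $(e_x,\rho_x)$ is definable, with $T=I$.*

Given $S$ and $\varepsilon$, choose $s_0$ such that the hnfs with more than $s_0$ arguments have $H_t$-mass at most $\varepsilon$ for each $t\in S$. Let $\theta$ be an $s$-coding with $s\ge s_0$. If $x$ is outside its domain, use Step 1.

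Otherwise $x\theta=U_p$ with $p\ge s_0$. For a conforming $h$ with $n\le s_0$ arguments,
$$h\theta\to^*\lambda z_1\dots z_n\,w_{n+1}\dots w_p\,c.\ c\,(u_1\theta)\cdots(u_n\theta)\,w_{n+1}\cdots w_p.$$
So $\mathrm{nf}(h\theta)=\prod_i\mathrm{nf}(u_i\theta)$. The $z_i$ are outside the domain of $\theta$, so Step 1 places this product between $\prod_ie_{z_i}(u_i)$ and $\prod_i\rho_{z_i}(u_i)$. Summing over $h$ gives
$$e_x(t)-\varepsilon\le\mathrm{nf}(t\theta)\le\rho_x(t)+\varepsilon.$$

*Step 3. The pair $(e_x,(\Phi^D\rho)_x)$ is definable for every $D\ge0$.*

This follows by induction on $D$, simultaneously over all levels, from Step 2, equation (3) and Lemma 8.

*Step 4. $\Phi^D\rho\to e$ pointwise as $D\to\infty$.*

A *shape* is a finite tree $\pi::=*\mid(\pi_1,\dots,\pi_n)$, with $n\ge0$. Define $w^*=b$ and
$$w_x^{(\pi_1,\dots,\pi_n)}(t)=\sum_{h=\lambda z_1\dots z_n.xu_1\cdots u_n}H_t(h)\prod_{i\le n}w_{z_i}^{\pi_i}(u_i).$$
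By induction, $\Psi^c(0)$ is the sum of $w^\pi$ over shapes of height less than $c$. Similarly, $\Phi^c(0)$ is the sum over those among them that contain no $*$. Thus $\rho=\sum_\pi w^\pi$, and $e$ is the sum over all shapes without $*$.

By induction on $D$, $\Phi^D\rho$ is the sum over shapes with no $*$ at depth less than $D$. These sets of shapes decrease to the set of shapes without $*$. Since $\sum_\pi w_x^\pi(t)\le1$, dominated convergence proves Step 4.

Finally, given a finite $S$ and $\varepsilon>0$, choose $D$ with $(\Phi^D\rho)_x\le e_x+\varepsilon/2$ on $S$. Apply Step 3 with error $\varepsilon/2$. ∎

**Proposition 10.** *Let $t,u\in\mathcal P_0$ have free variables among $\vec y\subset\mathcal V_0$. If $f(t)>f(u)$ for some test $f$ of level $0$, then there are closed pure terms $\vec A$ with*
$$O((\lambda\vec y.t)\vec A)>O((\lambda\vec y.u)\vec A).$$

*Proof.* By Lemmas 8 and 9 and closure under products, $(f,f)$ is definable for every test $f$.

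Every test is a finite, possibly empty, product of node tests, since in mode $\mathrm{nf}$ each $e_x$ is a node test by (3). One factor of $f$ must be larger at $t$ than at $u$. So we may assume that $f$ is a node test.

Apply Lemma 8 with $S=\{t,u\}$ and $2\varepsilon<f(t)-f(u)$. It gives a coding $\theta$ with domain $\vec y$ and closed pure terms $\vec B$ such that
$$O((t\theta)\vec B)\ge f(t)-\varepsilon>f(u)+\varepsilon\ge O((u\theta)\vec B).$$
Let $\vec A$ be $\vec y\theta$ followed by $\vec B$. ∎

## 6. Full abstraction

**Proof of Theorem 1(B).** The implication $1\Rightarrow2$ is immediate, and $2\Rightarrow3$ is Proposition 10. Inequalities pass to finite sums and pointwise limits, so Proposition 7 and Lemma 4 give $3\Rightarrow4$.

Assume condition 4. By Lemma 4, $[\![t]\!]\le[\![u]\!]$. Every term constructor is interpreted monotonically, so $[\![C[t]]\!]\le[\![C[u]]\!]$ for every context $C$. Proposition 6 gives $O(C[t])\le O(C[u])$. ∎

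The next proposition shows that Theorem 1(B) goes beyond what the system of [1] provides. It uses the terms with which Curzi and Pagani [8] separate similarity from the contextual preorder.

**Proposition 11.** *Let $t=\lambda x.x(I\oplus\Omega)$ and $u=(\lambda x.xI)\oplus(\lambda x.x\Omega)$. Then $t\preceq_Ou$ for both observations. In the intersection type system of [1], there is a type at which $t$ has weight $1$ and $u$ has weight at most $1/2$.*

*Proof.* Since $[\![\Omega]\!]=0$ by Lemma 5,
$$[\![x(I\oplus\Omega)]\!]_\sigma=\sum_M2^{-|M|}X_{x,M\Rightarrow\sigma}[\![I]\!]^M.$$
The series for $xI\oplus x\Omega$ has the same form, with $2^{-|M|}$ replaced by $1$ for empty $M$ and by $1/2$ otherwise. Hence $[\![t]\!]\le[\![u]\!]$, and $t\preceq_Ou$.

In the system of [1], let $\tau=[\mathbf C^1([\mathbf C^{1/2}\mathsf{hn}]\Rightarrow o)]\Rightarrow o$. Since $I\oplus\Omega$ has type $\mathbf C^{1/2}\mathsf{hn}$, the term $t$ has type $\mathbf C^1\tau$.

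Their subtyping cannot make the argument intersection in the type of $x$ empty. Typing $\lambda x.x\Omega$ with $\mathbf C^q\tau$ under a satisfiable constraint would therefore require typing $\Omega$ under a satisfiable constraint. Their soundness theorem excludes this. So their counting rule can count only the left branch of $u$, which has measure $1/2$. ∎

## 7. Undecidability on finite programs

We prove Theorem 2.

For a finite program $t$, the distribution $H_t$ is finitely supported and computable, and the arguments of its hnfs are smaller finite programs. So $e_x(t)$ is computable by recursion on $t$. The value of any test on $t$ is then a computable rational, by recursion on the test. Condition 3 of Theorem 1(B) shows that the problem is in $\Pi^0_1$.

For hardness we use the Davis–Putnam–Robinson–Matiyasevich theorem [21]: the set of polynomials $P\in\mathbb Z[y_1,\dots,y_r]$, with $r$ variable, that have no zero in $\mathbb N^r$ is $\Pi^0_1$-complete. We detect integers using power sums, an idea also used for graph homomorphism inequalities in [3].

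### A polynomial inequality

A *configuration* $\gamma$ consists of $k\in\mathbb N$ and $r$ finite lists $(k_{il})_l$ of natural numbers, for $1\le i\le r$. Let $|\gamma|$ be the total length of the lists. Put
$$\epsilon=2^{-k},\qquad Y_{ij}=\prod_l(1+2^{-jk_{il}})\quad(j=1,2,3).$$
Polynomials in $\epsilon$ and the $Y_{ij}$ can thus be evaluated at $\gamma$.

**Lemma 12.** *From $P$ one can compute polynomials $Q^-,Q^+$ in $\epsilon$ and the $Y_{ij}$, each with nonnegative dyadic coefficients of sum at most $1$, such that $P$ has no zero in $\mathbb N^r$ iff $Q^-(\gamma)\le Q^+(\gamma)$ for all $\gamma$.*

*Proof.* Put $z_{il}=2^{k-k_{il}}$ and
$$S_{ij}=\sum_lz_{il}^j,\qquad S^+_{ij}=\frac{Y_{ij}-1}{\epsilon^j},\qquad S^-_{ij}=\frac{S^+_{ij}}{Y_{ij}}.$$
For $Y=\prod_l(1+v_l)$ with $v_l\ge0$, we have $1-1/Y\le\log Y\le\sum_lv_l\le Y-1$. Hence $S^-_{ij}\le S_{ij}\le S^+_{ij}$.

Let $n_i$ be the number of indices $l$ with $z_{il}=1$. Every other $z_{il}$ is an integer power of $2$, so it satisfies $(z_{il}-1)^2\ge1/4$. Therefore
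$$0\le S_{i1}-n_i\le4\sum_lz_{il}(z_{il}-1)^2=4(S_{i3}-2S_{i2}+S_{i1}).$$
It follows that $0\le S^+_{i1}-n_i\le W_i$, where
$$W_i=(S^+_{i1}-S^-_{i1})+4(S^+_{i3}-2S^-_{i2}+S^+_{i1}).$$

Let $D$ be a positive integer bounding the degree of $P^2$. Let $K$ be $D$ times the sum of the absolute values of the coefficients of $P^2$. For real vectors with $0\le n_i\le v_i$, the mean value theorem gives
$$|P(\vec v)^2-P(\vec n)^2|\le K\Big(1+\sum_iv_i\Big)^D\sum_i(v_i-n_i).$$
Define
$$Q=2P(S^+_{11},\dots,S^+_{r1})^2+2K\Big(1+\sum_iS^+_{i1}\Big)^D\sum_iW_i-1.$$
This is a Laurent polynomial in $\epsilon$ and the $Y_{ij}$ with integer coefficients, and $Q(\gamma)\ge2P(\vec n)^2-1$. If $P$ has no zero in $\mathbb N^r$, then $Q(\gamma)>0$ for every $\gamma$.

If $P(\vec n)=0$ for some $\vec n\in\mathbb N^r$, let the $i$-th list consist of $n_i$ copies of $k$, and let $k\to\infty$. Then $S^\pm_{ij}\to n_i$ and $W_i\to0$, so $Q(\gamma)\to-1$.

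Multiply $Q$ by a monomial to clear denominators, and divide by a large power of $2$. This does not change its sign at any configuration. Separating positive and negative coefficients gives $Q^+-Q^-$. ∎

### Encoding the inequality

For nonnegative dyadic numbers $w_i$ of sum at most $1$, write $\sum_iw_i\cdot t_i$ for a tree of fair choices that selects $t_i$ with probability $w_i$, and $\Omega$ otherwise.

Fix distinct variables $v_0,v_1,v_2\in\mathcal V_0$, and put $A_s=2^{-s}\cdot v_0$ for $s\in\mathbb N$. For a polynomial $p(\zeta)=\sum_sw_s\zeta^s$ with such coefficients, put $B_p=\sum_sw_s\cdot(v_1A_s)$.

Let $R$ bound the degrees of $Q^\pm$. For a monomial $\mathfrak m=\epsilon^s\prod_{i,j}Y_{ij}^{b_{ij}}$ occurring in $Q^\pm$, define
$$p_i(\zeta)=2^{-R}\prod_{j=1}^3(1+\zeta^j)^{b_{ij}},\qquad D_{\mathfrak m}=v_2\,A_s\,B_{p_1}\cdots B_{p_r}.$$
The coefficients of $p_i$ have sum $p_i(1)\le1$, so $D_{\mathfrak m}$ is a finite program. For every configuration,

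$$2^{-sk}\prod_{i,l}p_i(2^{-k_{il}})=2^{-R|\gamma|}\,\mathfrak m(\gamma).\tag{8}$$

Let $t^\pm=\sum_{\mathfrak m}Q^\pm_{\mathfrak m}\cdot D_{\mathfrak m}$, where $Q^\pm_{\mathfrak m}$ is the coefficient of $\mathfrak m$ in $Q^\pm$. We claim that
$$t^-\preceq_Ot^+\iff Q^-(\gamma)\le Q^+(\gamma)\text{ for all }\gamma.$$

**From left to right.** We omit the default tail $e_{x_{i-d}}$ when writing node tests. Let $f_k$ be the product of $k$ copies of $\langle v_0,0;\,\rangle$, and let $g_k=\langle v_1,1;f_k\rangle$, each taken at the required level. Then $f_k(A_s)=2^{-sk}$ and $g_k(B_p)=p(2^{-k})$. By (8), the test
$$\Big\langle v_2,\ r+1;\ f_k,\ \prod_lg_{k_{1l}},\ \dots,\ \prod_lg_{k_{rl}}\Big\rangle$$
has value $2^{-R|\gamma|}Q^\pm(\gamma)$ on $t^\pm$. Theorem 1(B) gives the inequality.

**From right to left.** We have $[\![A_s]\!]=2^{-s}[\![v_0]\!]$. Hence
$$[\![B_p]\!]=\sum_kp(2^{-k})V_k,\qquad\text{where }(V_k)_\sigma=\sum_{|M|=k}X_{v_1,M\Rightarrow\sigma}[\![v_0]\!]^M.$$
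Substitute these expressions in
$$[\![D_{\mathfrak m}]\!]_\sigma=\sum_{N_0,\dots,N_r}X_{v_2,\,N_0\Rightarrow\cdots\Rightarrow N_r\Rightarrow\sigma}\ [\![A_s]\!]^{N_0}\prod_{i=1}^r[\![B_{p_i}]\!]^{N_i}.$$
List each $N_i$ in the fixed order on types and expand the products. A summand determines $k=|N_0|$ and one index $k_{il}$ for each entry of each $N_i$ with $i\ge1$. That is, it determines a configuration. Collecting summands by configuration and using (8) gives
$$[\![D_{\mathfrak m}]\!]=\sum_\gamma2^{-R|\gamma|}\,\mathfrak m(\gamma)\,V_\gamma,$$
for nonnegative families $V_\gamma$ that do not depend on $\mathfrak m$. Consequently
$$[\![t^\pm]\!]=\sum_\gamma2^{-R|\gamma|}\,Q^\pm(\gamma)\,V_\gamma.$$
The assumed inequalities give $[\![t^-]\!]\le[\![t^+]\!]$, and so $t^-\preceq_Ot^+$.

Together with Lemma 12, the claim proves Theorem 2. ∎

## Appendix. Agreement with the observations of [1]

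In [1], numbers $\mathrm{HNV}(u)$ and $\mathrm{NF}(u)$ are first defined for permutative normal forms $u$. The two observations of a program are their suprema over the permutative normal forms reachable by head reduction and by full reduction, respectively. Head reduction there allows all permutative steps, and head β-steps below choices and generators. We check that these suprema are $\mathrm{hn}$ and $\mathrm{nf}$.

Given values for the free names, assign to each term a pair $(p,r)\in[0,1]^2$ as follows:

- A variable receives $(1,1)$.
- The term $\lambda x.t$ receives $(0,r(t))$.
- Both components of $tu$ equal $p(t)$ in mode $\mathrm{hn}$, and $p(t)r(u)$ in mode $\mathrm{nf}$.
- A choice selects a branch, and $\nu$ averages.

On an hnf $\lambda\vec x.y\vec u$, the number $r$ is $1$ or $\prod_ir(u_i)$, according to the mode. It is $0$ on a term with a head β-redex. Hence, on permutative normal forms, $r$ is exactly $\mathrm{HNV}$ or $\mathrm{NF}$, and induction gives $r\le O$ there.

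Both $(p,r)$ and $[\![\cdot]\!]$ are invariant under the permutative rules of [1, 10]. The rules involving $\oplus$ become identities once the free names are fixed. The other three are
$$\nu a.t\to t\ \ (a\text{ not free in }t),\qquad\lambda x.\nu a.t\to\nu a.\lambda x.t,\qquad(\nu a.t)u\to\nu a.(tu),$$
and they are respected by linearity. Since $[\![\cdot]\!]$ is also β-invariant, Proposition 6 shows that $O$ is invariant under all reductions. The supremum in [1] is therefore at most $O(t)$.

Conversely, permutative steps turn $\lambda\vec x.(\nu a.t)\vec v$ into $\nu a.T$, where $T$ is a tree of $a$-choices whose leaf selected by $\xi$ is $\lambda\vec x.t[\xi/a]\vec v$. Continuing in the leaves, head reduction simulates any finite number of rounds of our Markov chain. In mode $\mathrm{nf}$, we then continue in the arguments of the hnfs reached, by induction on $c$ in $\mathrm{nf}_c$.

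For every $\varepsilon>0$, this yields a reduct with $r\ge O(t)-\varepsilon$. Permutative reduction is strongly normalizing [1, 10] and preserves $r$, so the reduct may be taken in permutative normal form. The supremum in [1] thus equals $O(t)$.
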